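\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\del}{\partial}
\newcommand{\ce}{\coloneqq}
\newcommand{\wA}{\widehat{A}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}
\title{A short proof of the derived Gulliksen theorem}
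\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Lyle proved that polynomial growth of Betti numbers characterizes derived complete intersections among local dg-algebras with bounded homology. We give a short proof that uses no divided powers, acyclic closures, or nilpotence arguments. The main idea is to apply the easy implication of the theorem to a finitely generated subalgebra of the minimal model. The method also recovers Brown and Lyle's extension to derived nilpotent dg-algebras, and it characterizes derived complete intersections with no boundedness or nilpotence hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian local ring. Gulliksen showed that the growth of free resolutions detects whether $R$ is a complete intersection: this happens exactly when the Betti numbers of each finitely generated $R$-module are bounded by a polynomial \cite[Theorem 2.3]{Gu80}. Greenlees, Hess, and Shamir studied the parallel question for rational spaces \cite{GHS}, and Brown and Lyle recently answered it for local differential graded (dg) algebras \cite{BL}. The purpose of this paper is to simplify the proof of Brown and Lyle's theorem.

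We need some terminology to state it; the details are in Section~\ref{sec:prelims}. Let $A$ be a local dg-algebra with residue field $\kk$, put $\wA \ce A\otimes_{A_0}\widehat{A_0}$, and fix a minimal Cohen presentation $S\onto\widehat{A_0}$. Let $\n$ be the maximal ideal of the regular local ring $S$. A \defi{minimal model} of $\wA$ is a quasi-isomorphism of dg-$S$-algebras $V=S[X]\xra{\simeq}\wA$ with $\del V\subseteq \n V+(X)^2$. Here $X$ consists of exterior variables of odd degree and polynomial variables of even degree, all degrees being positive. One calls $A$ a \defi{derived complete intersection} if $\wA$ has a minimal model with $X$ finite.

\begin{theorem}[\cite{BL} Theorem 1.2]\label{thm:main}
For a local dg-algebra $A$ with bounded homology, the following are equivalent:
\begin{enumerate}
\item $A$ is a derived complete intersection.
\item Every dg-$A$-module whose homology is finitely generated over $H_0(A)$ has Betti numbers of polynomial growth.
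\end{enumerate}
\end{theorem}

The proof in \cite{BL}, which is the only earlier one we know, follows Gulliksen's strategy. It resolves $\kk$ by an acyclic closure, which is a dg-algebra with divided powers, and invokes Gulliksen's theorem that this resolution is minimal. Polynomial growth then bounds the number of even variables in the acyclic closure. Its odd variables are controlled by a nilpotence lemma and a descending induction \cite[Lemma 4.4, Theorem 4.7]{BL}. Finally, the conclusion is transferred to the minimal model by comparing two towers of dg-algebras \cite[Propositions 5.2, 5.4]{BL}.

We work with the minimal model alone. Removing its variables one at a time gives a product formula for the Poincar\'e series of $\kk$ (Theorem~\ref{thm:product}). Together with a Koszul complex estimate, the formula proves (1)$\Rightarrow$(2). It also shows that, under (2), all variables of degree greater than some $n$ are even. Now regard $V$ as a dg-module over the subalgebra $C\ce S[X_{\le n}]$. The complex $\kk\otimes_CV$ lives in even degrees, so
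\[
\Tor^C(\kk,V)=\kk[X_{>n}].
\]
Since $C$ has finitely many variables, the implication already proved says that the left side grows polynomially. The polynomial ring on the right therefore has finitely many variables, which is (1).

This last step is the main new point, and it takes the place of \cite[Section 4]{BL}. The quotients $\kk[X_{>n}]$ are familiar from work of F\'elix--Halperin \cite{FH} and Avramov \cite{Av84}, where they are controlled through the nilpotence of their homology. For Theorem~\ref{thm:main} it is enough to count dimensions.

The other ingredients have classical sources. The product formula is due to Avramov for rings \cite[Theorem 7.2.6]{Av98}, and for dg-algebras it follows from \cite[Theorem 3.13, Proposition 5.4]{BL}. Both derivations pass through acyclic closures. Ours instead combines two short change of rings arguments: Nagata's for a regular element outside the square of the maximal ideal \cite[Section 27]{Na}, and a special case of Herzog's for algebra retracts \cite[Theorem 1]{He} (see \cite[Section 1]{AINS} for dg-algebras). We prove the cases we need, so that Theorem~\ref{thm:main} rests only on the basic properties of semifree extensions and resolutions.

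The same proof gives a criterion with no hypothesis on $H(A)$, which to our knowledge is new.

\begin{theorem}\label{thm:unbounded}
Let $A$ be a local dg-algebra, and let $K$ be the Koszul complex on a minimal generating set of the maximal ideal of $A_0$. Then $A$ is a derived complete intersection if and only if both the Betti numbers of $\kk$ and the numbers $\dim_\kk H_i(K\otimes_{A_0}A)$ grow polynomially.
\end{theorem}

We also recover the stronger form of Theorem~\ref{thm:main} given in \cite[Theorem 5.7]{BL}; see Theorem~\ref{thm:nilpotent}. We neither use nor reprove the results of \cite{BL} on uniqueness of models and on gaps between deviations. The latter are what Brown and Lyle use to deduce Gulliksen's original theorem for rings.

\medskip
Section~\ref{sec:prelims} fixes conventions. In Section~\ref{sec:models} we construct minimal models and prove the product formula, and in Section~\ref{sec:growth} we prove Theorem~\ref{thm:main}. Section~\ref{sec:extending} treats dg-algebras with unbounded homology.

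\section{Preliminaries}\label{sec:prelims}

\begin{notation}
Gradings are homological, and $|a|$ is the degree of $a$. All dg-algebras are nonnegatively graded and graded commutative, with $a^2=0$ for $|a|$ odd. A dg-algebra $A$ is \defi{local} if $A_0$ is a Noetherian local ring, $H_0(A)\ne0$, and every $H_i(A)$ is a finitely generated $A_0$-module. We then write $\m_A\ce\m_{A_0}\oplus A_{\ge1}$ and $\kk\ce A/\m_A$.
\end{notation}

\subsection{Semifree extensions}
Let $z$ be a cycle of degree $n-1\ge0$ in a dg-algebra $B$. One may adjoin to $B$ a variable $x$ of degree $n$ with $\del x=z$, exterior if $n$ is odd and polynomial if $n$ is even. Given a morphism $q\colon B\to A$ and $a\in A_n$ with $\del a=q(z)$, the rule $x\mapsto a$ extends $q$ to $B[x]$; see \cite[Section 2.1]{Av98}. Iterating this construction yields a \defi{semifree extension} $B[X]$. We write $X_i$, $X_{\le i}$, and so on for the sets of variables of the indicated degrees, and $\#X_i$ for the cardinality of $X_i$.

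\begin{defn}
Let $(S,\n,\kk)$ be a regular local ring. A \defi{minimal dg-$S$-algebra} is a semifree extension $V=S[X]$ such that each $X_i$ is finite and $\del V\subseteq\n V+(X)^2$. By the Leibniz rule and a comparison of degrees, this inclusion is equivalent to
\[
\del X_1\subseteq\n\quad\text{and}\quad\del X_{\ge2}\subseteq\m_V^2,\qquad\text{where }\m_V=\n V+(X).
\]
If moreover $\del X_1\subseteq\n^2$, so that $\del V\subseteq\m_V^2$, then the differential of $V$ is called \defi{decomposable}.
\end{defn}

\subsection{Semifree resolutions}
Let $A$ be a local dg-algebra. A dg-$A$-module $F$ is \defi{semifree} if it is bounded below and free as a graded module. It is \defi{minimal} if also $\del F\subseteq\m_AF$. We call a dg-module $M$ \defi{of finite type} if $H(M)$ is bounded below and each $H_i(M)$ is finitely generated over $A_0$. The following standard facts will be used freely.
\begin{itemize}
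\item Tensoring with a semifree dg-module preserves quasi-isomorphisms, and a quasi-isomorphism between semifree dg-modules remains one after tensoring with any dg-module \cite[Section 1.3]{Av98}.
\item Every $M$ of finite type has a minimal semifree resolution $F\xra{\simeq}M$. A basis of $F$ has finitely many elements in each degree, and none below the least degree of $H(M)$ \cite[Proposition B.7, Corollary B.8]{AINS}.
\end{itemize}
The number of basis elements of degree $i$ is the \defi{Betti number} $\beta_i(M)=\dim_\kk\Tor_i^A(\kk,M)$, and the \defi{Poincar\'e series} of $M$ is $P^A_M\ce\sum_i\beta_i(M)t^i$.

\begin{remarks}\label{rem:basic}
Two properties of $P^A_\kk$ follow at once.
\begin{enumerate}
\item The exact sequence $0\to\m_A\to A\to\kk\to0$ gives $P^A_\kk=1+tP^A_{\m_A}$.
\item If $A\to B$ is a quasi-isomorphism of local dg-algebras, or the completion map $A\to\wA$, then $P^A_\kk=P^B_\kk$. Indeed, if $F$ is a minimal semifree resolution of $\kk$ over $A$, then $B\otimes_AF$ is one over $B$. In the second case this uses the flatness of $\widehat{A_0}$ over $A_0$.
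\end{enumerate}
\end{remarks}

\subsection{Infinite products}
Inequalities between series are coefficientwise. A Laurent series $\sum_j b_jt^j$ with nonnegative coefficients \defi{grows polynomially} if there is a polynomial $p$ with $b_j\le p(j)$ for all $j\ge0$. For $i\ge1$, set
\[
f_i\ce\begin{cases}1+t^i,& i\text{ odd};\\ (1-t^i)^{-1},& i\text{ even}.\end{cases}
\]
Thus the Hilbert series of $\kk[X]$ is $\prod_i f_i^{\#X_i}$. Part (2) of the next lemma is Gulliksen's counting argument from the proof of \cite[Theorem 2.3]{Gu80}.

\begin{lemma}\label{lem:series}
Let $f=\prod_{i\ge1}f_i^{e_i}$, where the $e_i$ are nonnegative integers.
\begin{enumerate}
\item If $e_i=0$ for all large $i$, then $f$ grows polynomially.
\item If $f$ grows polynomially, then $e_i=0$ for all large even $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a product of $r$ series with coefficients in $\{0,1\}$, the coefficient of $t^j$ is at most $(j+1)^r$. This proves (1). For (2), suppose the product contains $r+1$ factors $f_i$ with $i$ even, and let $N$ be a common multiple of their indices. Then
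\[
f\ge(1-t^N)^{-r-1}=\sum_{j\ge0}\binom{j+r}{r}t^{jN},
\]
so $r$ is at most the degree of any polynomial that bounds the coefficients of $f$.
\end{proof}

\section{Minimal models and Poincar\'e series}\label{sec:models}

\begin{setup}\label{setup}
From now on, $A$ is a local dg-algebra with residue field $\kk$. We fix a minimal Cohen presentation of $\widehat{A_0}$, that is, a surjection $S\onto\widehat{A_0}$ from a regular local ring $(S,\n,\kk)$ with kernel in $\n^2$.
\end{setup}

Minimal models are built by the usual process of killing cycles, as in \cite[Section 7.2]{Av98} and \cite[Section 3]{BL}. We need only their existence, and we include the argument.

\begin{prop}\label{prop:exist}
There is a quasi-isomorphism of dg-$S$-algebras $q\colon S[X]\xra{\simeq}\wA$ with $S[X]$ minimal.
\end{prop}

\begin{proof}
For a morphism $q\colon B\to\wA$, write $\cone(q)_i=B_{i-1}\oplus\wA_i$, with $\del(z,a)=(\del z,\,q(z)-\del a)$. We construct compatible morphisms $q_n\colon S[X_{\le n}]\to\wA$ such that $H_i(\cone(q_n))=0$ for $i\le n$, starting from the given map $q_0\colon S\to\wA$.

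Suppose $q_{n-1}$ is given. The $S$-module $H_n(\cone(q_{n-1}))$ is finitely generated, because $H_n(\wA)$ and $H_{n-1}(S[X_{<n}])$ are. Choose cycles $(z_j,a_j)$ whose classes generate it minimally. Adjoin variables $x_j$ of degree $n$ with $\del x_j=z_j$, and set $q_n(x_j)=a_j$. The cone is unchanged in degrees at most $n$, and $(z_j,a_j)=\del(x_j,0)$ is now a boundary. Hence $q_n$ has the required property, and the union $q$ of the $q_n$ is a quasi-isomorphism.

It remains to check minimality. We have $\del X_1\subseteq\n$ because $H_0(\wA)\ne0$. For $v\in X_{n+1}$ with $n\ge1$, write $\del v=w+\sum_js_jx_j$, where $s_j\in S$, the $x_j$ are the variables of degree $n$, and $w\in S[X_{<n}]_n\subseteq(X)^2$. The identities $\del^2v=0$ and $\del q(v)=q(\del v)$ say that
\[
\sum_js_j(z_j,a_j)=-\del(w,q(v))\quad\text{in }\cone(q_{n-1}).
\]
This is a relation among minimal generators of $H_n(\cone(q_{n-1}))$, so every $s_j$ lies in $\n$.
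\end{proof}

The next lemma removes one parameter or one variable. Its even case follows Nagata, and its odd case follows Herzog.

\begin{lemma}\label{lem:one}
Let $V=Q[X]$ be a minimal dg-algebra with decomposable differential over a regular local ring $(Q,\mathfrak q,\kk)$. Suppose that either $x\in\mathfrak q\setminus\mathfrak q^2$, or $Q=\kk$ and $x$ is a variable of least degree. Then $W\ce V/xV$ is again a dg-algebra of this kind, and
\[
P^V_\kk=f_{|x|+1}\cdot P^W_\kk.
\]
\end{lemma}

\begin{proof}
Put $d\ce|x|$ and $\m\ce\m_V$. For degree reasons, $x$ is a cycle. So $W$ is a dg-algebra, equal to $(Q/xQ)[X]$ or $\kk[X\setminus\{x\}]$, and its differential is decomposable.

Suppose $d$ is even, so that $x$ is a nonzerodivisor on $V$. Let $F\to\m$ be a minimal semifree resolution over $V$. Multiplication by $x$ is injective on $F$ and on $\m$, so $F/xF\to\m/x\m$ is a minimal semifree resolution over $W$, by the five lemma. Consider the exact sequence of dg-$W$-modules
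\[
0\to xV/x\m\to\m/x\m\to\m_W\to0.
\]
Its first term is a copy of $\kk$ in degree $d$. This term maps injectively to $\m/\m^2$, which is a graded $\kk$-vector space with zero differential. Composing $\m/x\m\to\m/\m^2$ with a projection onto the line spanned by $x$ therefore splits the sequence. Thus $P^V_\m=t^dP^W_\kk+P^W_{\m_W}$, and Remarks~\ref{rem:basic}(1) gives $P^V_\kk=(1+t^{d+1})P^W_\kk$.

Suppose $d$ is odd, so that $Q=\kk$ and $V$ is semifree over the dg-subalgebra $E\ce\kk\oplus\kk x$. The ideal generated by $X\setminus\{x\}$ contains $\m^2$, and hence $\del V$. Factoring it out gives a retraction of dg-algebras $V\to E$. Let $G\to E$ be a minimal semifree resolution over $V$; it is also a quasi-isomorphism of semifree dg-$E$-modules. Let $L\to\kk$ be the semifree resolution over $E$ with basis $u_0,u_1,\dots$, where $|u_j|=j(d+1)$ and $\del u_j=xu_{j-1}$ for $j\ge1$. We obtain quasi-isomorphisms of dg-$V$-modules
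\[
G\otimes_EL\xra{\ \simeq\ }G\otimes_E\kk\xra{\ \simeq\ }E\otimes_E\kk=\kk.
\]
Since $\del G\subseteq\m G$ and $\del L\subseteq xL$, the first term is minimal semifree over $V$, and the second term $G/xG$ is minimal semifree over $W$. Counting basis elements gives $P^V_\kk=P^V_E/(1-t^{d+1})$ and $P^W_\kk=P^V_E$.
\end{proof}

\begin{theorem}\label{thm:product}
If $V=S[X]$ is a minimal dg-$S$-algebra, then there are integers $a,b\ge0$ such that
\[
P^V_\kk=f_1^{\,a}f_2^{\,b}\prod_{i\ge2}f_{i+1}^{\#X_i}.
\]
\end{theorem}

\begin{proof}
Suppose some $x\in X_1$ has $s\ce\del x\notin\n^2$. Then $S/sS$ is regular, and $S[x]\to S/sS$ is a quasi-isomorphism. As $V$ is semifree over $S[x]$, we get a quasi-isomorphism from $V$ to the minimal dg-algebra $(S/sS)[X\setminus\{x\}]$. This replacement lowers $\dim S$ and changes neither $P^V_\kk$ nor $X_{\ge2}$. We may therefore assume that the differential of $V$ is decomposable.

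Fix $n\ge2$. Apply Lemma~\ref{lem:one} to the members of a regular system of parameters of $S$, and then to the variables in $X_{\le n}$ in order of increasing degree. With $W\ce\kk[X_{>n}]$, the result is
\[
P^V_\kk=f_1^{\dim S}f_2^{\#X_1}\prod_{i=2}^nf_{i+1}^{\#X_i}\cdot P^W_\kk.
\]
Since $\m_W$ lives in degrees greater than $n$, we have $P^W_\kk=1+tP^W_{\m_W}\equiv1\pmod{t^{n+2}}$. Now let $n\to\infty$.
\end{proof}

\section{Polynomial growth of Betti numbers}\label{sec:growth}

We keep Setup~\ref{setup}. Let $K$ be the Koszul complex on a minimal generating set of $\m_{A_0}$. If $M$ is a dg-$A$-module of finite type, then each $H_i(K\otimes_{A_0}M)$ is a finite-dimensional $\kk$-vector space, and we set
\[
h_M\ce\sum_i\dim_\kk H_i(K\otimes_{A_0}M)\,t^i.
\]
The following is a version of \cite[Lemma 5.5]{BL}. We deduce it from the familiar fact that $K\otimes_{A_0}M$ is built from copies of $\kk$; compare \cite{DGI}.

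\begin{lemma}\label{lem:bound}
For every dg-$A$-module $M$ of finite type, $P^A_M\le h_M\cdot P^A_\kk$. In particular, if $P^A_\kk$ grows polynomially and $H(M)$ is finitely generated over $H_0(A)$, then $P^A_M$ grows polynomially.
\end{lemma}

\begin{proof}
The dg-module $N\ce K\otimes_{A_0}M$ arises from $M$ by repeatedly taking the cone of multiplication by an element of $\m_{A_0}$. Such an element acts as zero on $\Tor^A(\kk,-)$, so each cone multiplies the Poincar\'e series by $1+t$. Hence $P^A_M\le P^A_N$.

Let $N^i\subseteq N$ be the dg-submodule consisting of $N_{>i}$ and the cycles of degree $i$. The quotient $N^i/N^{i+1}$ is quasi-isomorphic to the $\kk$-vector space $H_i(N)$, placed in degree $i$. The long exact sequence of Tor thus gives
\[
P^A_{N^i}\le\dim_\kk H_i(N)\,t^i\,P^A_\kk+P^A_{N^{i+1}}.
\]
We have $N^i\simeq N$ for $i\ll0$, and $P^A_{N^i}$ has no terms of degree less than $i$. Iterating the inequality therefore yields $P^A_N\le h_MP^A_\kk$. For the last assertion, note that $h_M$ is a Laurent polynomial when $H(M)$ is bounded.
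\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V=S[X]$ is a minimal model of $\wA$, then $P^A_\kk=P^V_\kk$ by Remarks~\ref{rem:basic}(2).

(1)$\Rightarrow$(2). Take $V$ with $X$ finite. Then $P^A_\kk$ grows polynomially by Theorem~\ref{thm:product} and Lemma~\ref{lem:series}(1), and Lemma~\ref{lem:bound} gives (2).

(2)$\Rightarrow$(1). Take $V$ as in Proposition~\ref{prop:exist}. Since $P^V_\kk$ grows polynomially, Theorem~\ref{thm:product} and Lemma~\ref{lem:series}(2) provide an integer $n$ such that every variable in $X_{>n}$ has even degree. Let $C\ce S[X_{\le n}]$, a minimal dg-$S$-algebra with finitely many variables. As a dg-$C$-module, $V$ is semifree. The complex $\kk\otimes_CV=\kk[X_{>n}]$ is concentrated in even degrees, so its differential vanishes, and
\begin{equation}\label{eq:tail}
P^C_V=\prod_{i>n,\ i\text{ even}}f_i^{\#X_i}.
\end{equation}
On the other hand, $P^C_\kk$ grows polynomially by Theorem~\ref{thm:product} and Lemma~\ref{lem:series}(1). As $A$ has bounded homology, $H(V)\cong H(\wA)$ is finitely generated over $H_0(C)$. So $P^C_V$ grows polynomially by Lemma~\ref{lem:bound}. Applying Lemma~\ref{lem:series}(2) to \eqref{eq:tail} shows that $X_{>n}$ is finite, and hence so is $X$.
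\end{proof}

\section{Extending to unbounded homology}\label{sec:extending}

The boundedness of $H(A)$ was used only once above, to see that the series \eqref{eq:tail} grows polynomially. We now reach that conclusion under two weaker hypotheses.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $V=S[X]$ be a minimal model of $\wA$. Lift the chosen generators of $\m_{A_0}$ to a regular system of parameters of $S$, with Koszul complex $K^S$. There are quasi-isomorphisms
\[
K\otimes_{A_0}A\xra{\ \simeq\ }K^S\otimes_S\wA\xleftarrow{\ \simeq\ }K^S\otimes_SV\xra{\ \simeq\ }\kk[X],
\]
the first because completion is exact and does not change $\kk$-vector spaces. Hence $h_A=h_V\le\prod_if_i^{\#X_i}$. If $X$ is finite, then $h_A$ and $P^A_\kk$ both grow polynomially, by Theorem~\ref{thm:product} and Lemma~\ref{lem:series}(1).

Conversely, suppose that both series grow polynomially, and choose $n$ and $C$ as in the proof of Theorem~\ref{thm:main}. Since $C_0=V_0=S$, Lemma~\ref{lem:bound} gives $P^C_V\le h_A\cdot P^C_\kk$. Products preserve polynomial growth, so $X$ is finite by \eqref{eq:tail} and Lemma~\ref{lem:series}(2).
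\end{proof}

The condition on Koszul homology cannot be dropped, as shown by \cite[Example 5.8]{BL}, which Brown and Lyle learned from Briggs.

Following \cite{BL}, call a local dg-algebra \defi{nilpotent} if its elements of positive degree are nilpotent, and \defi{derived nilpotent} if it is quasi-isomorphic, as a local dg-algebra, to a nilpotent one. One of the conditions below refers to the acyclic closure $A\langle Y\rangle$ of $\kk$, which is obtained from $A$ by killing cycles minimally with exterior and divided power variables. For that condition only, we quote Gulliksen's theorem that $A\langle Y\rangle$ is a minimal semifree resolution of $\kk$ over $A$ \cite[Theorem 6.3.4]{Av98}.

\begin{theorem}[\cite{BL} Theorem 5.7]\label{thm:nilpotent}
For a local dg-algebra $A$, the conditions
\begin{enumerate}
\item $A$ is a derived complete intersection,
\item the acyclic closure of $\kk$ over $A$ has finitely many variables,
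\item $P^A_\kk$ grows polynomially,
\item $P^A_M$ grows polynomially whenever $H(M)$ is finitely generated over $H_0(A)$
\end{enumerate}
satisfy $(1)\Leftrightarrow(2)\Rightarrow(3)\Leftrightarrow(4)$. All four are equivalent when $A$ is derived nilpotent.
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(3)$\Leftrightarrow$(4) were proved in Section~\ref{sec:growth} without using boundedness. By Proposition~\ref{prop:exist} and Theorem~\ref{thm:product}, we may write $P^A_\kk=\prod_if_i^{e_i}$. The exponents are determined by the series, since $e_j$ is the coefficient of $t^j$ in $P^A_\kk/\prod_{i<j}f_i^{e_i}$. Thus (1) holds if and only if $e_i=0$ for $i\gg0$; in particular, (1) depends only on $P^A_\kk$. Gulliksen's theorem gives $e_i=\#Y_i$, so (1)$\Leftrightarrow$(2).

Now suppose $A$ is derived nilpotent and satisfies (3). In a graded commutative ring, an ideal generated by homogeneous nilpotent elements consists of nilpotent elements. So the completion of a nilpotent dg-algebra is nilpotent, and by Remarks~\ref{rem:basic}(2) we may assume that $A=\wA$ is nilpotent. Choose $V$, $n$, and $C$ as in the proof of Theorem~\ref{thm:main}. By killing cycles, construct a semifree extension $U$ of $C$ with a quasi-isomorphism $U\to\kk$, and set $D\ce A\otimes_CU$. The quasi-isomorphisms of dg-algebras
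\[
D\xleftarrow{\ \simeq\ }V\otimes_CU\xra{\ \simeq\ }V\otimes_C\kk=\kk[X_{>n}]
\]
show that $H(D)$ is a domain whose Hilbert series is \eqref{eq:tail}.

We claim that the surjection $\pi\colon D\to H_0(A)\otimes_CU$ is injective on homology. A class in the kernel of $H(\pi)$ is represented by a cycle in $\ker\pi$, which is the ideal generated by $A_{\ge1}$ and $\del A_1$. As in \cite[Lemma 4.4(1)]{BL}, we use the identity $(\del a)u=\del(au)+a\,\del u$, for $a\in A_1$ and $u\in D$, to replace this cycle by a homologous one in $A_{\ge1}D$. The new cycle is nilpotent, so its class in the domain $H(D)$ is zero. This proves the claim.

It follows that $P^C_V\le P^C_{H_0(A)}$, and the right side grows polynomially by Lemma~\ref{lem:bound}. By \eqref{eq:tail} and Lemma~\ref{lem:series}(2), the set $X$ is finite.
\end{proof}

\begin{thebibliography}{AINS19}

\bibitem[AINS19]{AINS}
L.~L. Avramov, S.~B. Iyengar, S.~Nasseh, and S.~Sather-Wagstaff, \emph{Homology over trivial extensions of commutative DG algebras}, Comm. Algebra \textbf{47} (2019), 2341--2356.

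\bibitem[Avr84]{Av84}
L.~L. Avramov, \emph{Local algebra and rational homotopy}, Ast\'erisque \textbf{113--114} (1984), 15--43.

\bibitem[Avr98]{Av98}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol.~166, Birkh\"auser, Basel, 1998, pp.~1--118.

\bibitem[BL26]{BL}
M.~K. Brown and J.~Lyle, \emph{Derived complete intersections and polynomial growth of Betti numbers over dg-algebras}, arXiv:2605.11105 (2026).

\bibitem[DGI06]{DGI}
W.~Dwyer, J.~P.~C. Greenlees, and S.~Iyengar, \emph{Finiteness in derived categories of local rings}, Comment. Math. Helv. \textbf{81} (2006), 383--432.

\bibitem[FH82]{FH}
Y.~F\'elix and S.~Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. \textbf{273} (1982), 1--37.

\bibitem[GHS09]{GHS}
J.~P.~C. Greenlees, K.~Hess, and S.~Shamir, \emph{Complete intersections in rational homotopy theory}, arXiv:0906.3247 (2009).

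\bibitem[Gul80]{Gu80}
T.~H. Gulliksen, \emph{On the deviations of a local ring}, Math. Scand. \textbf{47} (1980), 5--20.

\bibitem[Her77]{He}
J.~Herzog, \emph{Algebra retracts and Poincar\'e-series}, Manuscripta Math. \textbf{21} (1977), 307--314.

\bibitem[Nag62]{Na}
M.~Nagata, \emph{Local rings}, Interscience, New York, 1962.

\end{thebibliography}
\end{document}
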